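\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\val}[1]{\mathcal{L}_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\EXPSPACE}{\textsc{ExpSpace}}
\newcommand{\limavg}{\textsc{LimAvg}}
\newcommand{\liminfavg}{\textsc{LimInfAvg}}
\newcommand{\fsum}{\textsc{Sum}}
\newcommand{\para}[1]{\smallskip\noindent{\em #1}}
\newcommand{\step}[1]{\medskip\noindent{\bf Proof of Step~#1.}}

\begin{document}
\title{Nested Weighted Automata with Many Thresholds and Many Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
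\maketitle

\begin{abstract}
Nested weighted automata express long-run averages of unbounded quantities, such as response times. Chatterjee, Henzinger and Otop showed that one can decide in exponential space whether a single $(\limavg;\fsum^+)$-automaton meets a threshold on some word. We prove the same bound for every positive Boolean combination of thresholds, over automata of any nesting depth, and we show that it is then optimal. For any fixed number of thresholds the problem is \PSPACE-complete, again at any depth. Negation cannot be added: one negated threshold makes the problem undecidable, even for deterministic automata.
\end{abstract}

\section{Introduction}

Quantitative verification asks how well a system behaves, and a basic measure is its average response time. Ordinary weighted automata cannot express this measure, because their values are bounded. Chatterjee, Henzinger and Otop~\cite{CHO} therefore introduced \emph{nested weighted automata}, in which a master automaton averages the values returned by the slave automata that it invokes. Their main decidability result concerns $(\limavg;\fsum^+)$-automata, whose slaves add up non-negative weights: emptiness is \PSPACE-hard and in \EXPSPACE. The bound is still listed in this form in~\cite{QuAK}. Membership in \PSPACE{} was shown in~\cite{width} for automata with a bounded number of active slaves.

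That result concerns one quantity, while a specification usually bounds several quantities that compete.

\begin{example}\label{ex:intro}
A server receives requests $\mathsf r$ and issues grants $\mathsf g$, each of which serves all pending requests. We want a small average response time. Grants are expensive, so we also want them to have a small frequency. Each requirement is easy to meet alone. The question is whether one behavior meets both.
\end{example}

We study this joint emptiness problem. We also let slave automata invoke slave automata of their own, an extension that~\cite{CHO} proposes as future work. We make three contributions.

First, we decide emptiness for all positive Boolean combinations of upper thresholds. The thresholds may be strict, the automata may be non-deterministic and of any depth, and each may use the upper or the lower limit of its averages. With $k$ thresholds on nested automata, and any number on ordinary limit-average automata, the algorithm needs space $|\mathrm{input}|^{O(k+1)}$. So the problem is in \EXPSPACE, and it is \PSPACE-complete for every fixed $k\ge1$. The theorem of~\cite{CHO} is the case of one threshold and depth one.

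Second, we show that the general problem is \EXPSPACE-hard, already for deterministic automata of depth one whose slaves have three states. Thus the complexity is governed by the number of thresholds and not by the depth.

Third, we show that the result does not extend to all Boolean combinations. One upper and one lower threshold give an undecidable problem. The same proof shows that inclusion is undecidable for deterministic $(\limavg;\fsum^+)$-automata.

\section{Preliminaries}

\para{Vectors.} We write $\Nb=\N\cup\{\infty\}$, with $0\cdot\infty=0$. Vectors and matrices are compared entrywise. The \emph{cap} of a vector $f$ at $B\in\N$ is $f^B=\min(f,B)$.

\para{Circulations.} Graphs are directed and countable, and may have parallel edges. A \emph{circulation} $\mu$ gives each edge a non-negative real, so that the total \emph{mass} $|\mu|$ is finite and inflow equals outflow at every vertex. A closed walk is identified with the circulation that counts its edges. Functions on edges extend linearly to walks and circulations. The next lemma is standard.

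\begin{lemma}\label{l:circ}
(1)~Every circulation is a countable sum of positive multiples of simple cycles.
(2)~Let a graph have at most $N$ edges. Consider $s$ constraints $F(\mu)\le0$ or $F(\mu)<0$, where each $F$ is given by integer edge weights of absolute value at most $N$. If some solution uses an edge $e$, then so does a solution that is a sum of at most $s+1$ simple cycles with integer coefficients at most $(s+1)!\,N^{2(s+1)}$.
\end{lemma}
\begin{proof}
(1) Take an edge in the support, and let $R$ be the set of vertices reachable in the support from its target. No mass leaves $R$, so by finiteness none enters $R$. Hence the edge lies on a cycle of the support. Now enumerate the simple cycles, and subtract the largest possible multiple of each in turn. The remainder is a circulation with no cycle in its support, so it is zero.

(2) Take the coefficients of the simple cycles as variables, replace $<0$ by $\le-1$, and add $\mu(e)\ge1$. This system is solvable by scaling. Take a basic solution and clear its denominator using Cramer's rule.
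\end{proof}

\begin{theorem}[Jecker {\cite[Theorems 1 and 2]{Jecker}}]\label{t:ramsey}
Every sequence of $(s\,2^{4n^2})^{(n^2+n+2)/2}$ Boolean $n\times n$ matrices contains $s$ consecutive non-empty factors whose products are the same idempotent matrix.
\end{theorem}

\section{Nested Weighted Automata}

\para{Syntax.} A \emph{nested weighted automaton} $\A$ has a \emph{master}, which is a non-deterministic B\"uchi automaton, and finitely many \emph{slaves}, which are non-deterministic automata on finite words with non-negative rational weights. Each slave has a \emph{level} in $\{1,\dots,h\}$, and $h$ is the \emph{depth} of $\A$. Every transition of the master is labeled with a slave. A transition of a slave may be labeled with a slave of larger level.

\para{Semantics.} A labeled transition taken at position $p$ \emph{invokes} its slave, which must perform an accepting run on a finite, possibly empty, factor starting at $p$. This run returns the sum of its weights plus the values of the runs that it invokes. A transition of the master is \emph{silent} if the invoked run is empty. A run of $\A$ is accepting if the master accepts and takes infinitely many non-silent transitions. Let $v_1,v_2,\dots$ be the values returned at these transitions. The value of the run is $\limsup_t\frac1t\sum_{j\le t}v_j$ if $\A$ has type $\limavg$, and the corresponding $\liminf$ if $\A$ has type $\liminfavg$. The value $\val{\A}(w)$ of a word is the infimum over the accepting runs, with $\inf\emptyset=\infty$.

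The automata of depth one and type $\limavg$ are the $(\limavg;\fsum^+)$-automata of~\cite{CHO}. Type $\liminfavg$ is the convention of~\cite{width,bidir}. An automaton is \emph{deterministic} if all its components are deterministic and the slaves accept prefix-free languages. It is \emph{flat} if no state of a slave has both an incoming and an outgoing transition. Ordinary limit-average automata are flat, once a constant has been added to their weights.

\para{Queries.} An \emph{atom} has the form $\val{\A}(w)\le\lambda$ or $\val{\A}(w)<\lambda$, where $\lambda$ is rational. A \emph{query} is a positive Boolean combination of atoms. The \emph{emptiness problem} asks whether some infinite word $w$ satisfies a given query. Numbers are written in binary.

The proof in~\cite{CHO} restricts attention to runs in which only boundedly many active slaves have a large value left to collect. Its bound does not depend on the threshold. With two atoms no such bound exists.

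\begin{example}\label{ex:two}
In Example~\ref{ex:intro}, fix an integer $s\ge2$. Require average response time at most $s/2$ and grant frequency at most $1/s$. The word $(\mathsf r^{s-1}\mathsf g)^\omega$ meets both bounds. Conversely, cut a satisfying word into blocks $\mathsf r^{y-1}\mathsf g$ and sum over the blocks in a prefix of length $t$. The two bounds give $\sum(y-1)(y-s)\le o(t)$ and $\sum(s-y)\le o(t)$. Adding $s-1$ times the second to the first gives $\sum(y-s)^2=o(t)$. So almost all blocks have length $s$. In the middle of such a block, about $s/2$ slaves each have about $s/2$ steps left to count.
\end{example}

\section{Decision Problems}

\begin{theorem}[Main theorem]\label{t:main}
(1)~Emptiness of a query with $k$ non-flat atoms, over automata of any depth, is decidable in space $|\mathrm{input}|^{O(k+1)}$.
(2)~For every fixed $k\ge1$ the problem is \PSPACE-complete.
(3)~For unrestricted $k$ it is \EXPSPACE-complete. Hardness holds for conjunctions of non-strict atoms over deterministic $(\limavg;\fsum^+)$-automata whose slaves have at most three states.
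\end{theorem}

We prove (1) in Section~\ref{s:upper}. It gives the upper bounds in (2) and (3). The lower bound in (2) is the \PSPACE-hardness of emptiness for one deterministic $(\limavg;\fsum^+)$-automaton~\cite{CHO}.

\subsection{Hardness for Many Thresholds}

As in Example~\ref{ex:two}, two averages can force a variance to vanish. We use this to square the length of a block repeatedly, in the manner of Lipton's construction~\cite{Lipton}.

\begin{proof}[Proof of the lower bound in (3) of Theorem~\ref{t:main}]
Let $D_j=2^{2^j}$. Given a three-counter machine with zero tests and $\kappa$ in unary, it is \EXPSPACE-hard to decide whether the machine reaches its final state, from zero counters, in fewer than $D=D_\kappa$ steps. Indeed, three counters simulate a halting Turing machine with space $s$ in time $2^{O(s)}$~\cite{FMR}.

Add a fourth counter that every instruction increments. In the final state, let the machine only decrement counters, or test that all four are zero and restart. Call a run \emph{bounded} if the counters stay in $\{0,\dots,D-1\}$. A positive instance has a periodic bounded run. Conversely, a long enough bounded run from any configuration restarts twice, and then the instance is positive.

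\para{Words.} Each letter has a rank in $\{-1,\dots,\kappa+1\}$. A \emph{$j$-tick} is a position of rank at least $j$. A \emph{$j$-block} extends from a $j$-tick to just before the next one, and a $(\kappa+1)$-block is a \emph{frame}. Letters also carry an instruction and a constant number of bits. Deterministic masters of polynomial size check the following.
\begin{itemize}
\item The $0$-ticks are the odd positions, and the word is an infinite sequence of frames.
\item Each frame has one instruction and one parity. Parities alternate, and the instructions follow the control graph.
\item In each frame, each counter has an \emph{in-marker} and an \emph{out-marker} on $\kappa$-ticks. We number these ticks from $0$ and read the markers as the values before and after the instruction. They agree with its tests and updates.
\item For each counter $c$ and parity $\pi$, a bit marks the set $V_{c,\pi}$. It consists of \emph{groups} of $\kappa$-ticks. A group extends from the out-marker of $c$ in a frame of parity $\pi$ to just before its in-marker in the next frame.
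\end{itemize}

\para{Atoms.} For a set $U$ of positions, let $U(t)$ count its elements up to $t$. Let $T_j$ be the set of $j$-ticks. Let $U_j$ be the set of positions in the first $j$-block of some $(j+1)$-block. For $j\le\kappa$ and all $c,\pi$ we require
\begin{equation}\label{e:freq}
U_j(t)=T_j(t)+o(t),\qquad 2V_{c,\pi}(t)=T_\kappa(t)+o(t).
\end{equation}
Each equation is a conjunction of two flat atoms.

Next, suppose that a set of positions is divided into consecutive groups. At each of its positions, invoke a three-state slave that returns $1$ plus twice the number of later positions in the group. At all other positions return $0$. Then a group of size $y$ contributes $y^2$. We apply this to $T_j$, grouped by $(j+1)$-blocks, with threshold $1$, for each $j\le\kappa$. We also apply it to each $V_{c,\pi}$ with threshold $\frac12$; there the slave stops at the first $\kappa$-tick outside $V_{c,\pi}$.

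For a positive instance, encode the periodic run with all $j$-blocks of length $D_j$. All groups of $V_{c,\pi}$ then have size $D$, and every atom holds with equality.

\para{Soundness.} Let a word satisfy all atoms, and let $t$ range over the ends of frames. We show by induction on $j$ that all but $o(t)$ of the first $t$ positions lie in $j$-blocks of length $D_j$. This is clear for $j=0$. Assume it for some $j\le\kappa$. Then $T_j(t)=t/D_j+o(t)$ and $U_j(t)=D_jT_{j+1}(t)+o(t)$, so \eqref{e:freq} gives $T_{j+1}(t)=t/D_j^2+o(t)$. Summing over the $(j+1)$-blocks, with $y$ the number of their $j$-ticks, we get
\[
\sum(y-D_j)^2=\sum y^2-2D_jT_j(t)+D_j^2T_{j+1}(t)\le t-2t+t+o(t)=o(t).
\]
If $y\ne D_j$, then $y\le(D_j+1)(y-D_j)^2$. So the $(j+1)$-blocks with $y\ne D_j$ contain $o(t)$ many $j$-blocks. The same holds for those with $y=D_j$ that contain a $j$-block of wrong length. By the hypothesis, any $o(t)$ many $j$-blocks have total length $o(t)$. This completes the induction.

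In particular the last frame has length $o(t)$. So $V_{c,\pi}$ has $t/(2D^2)+o(t)$ completed groups, and by \eqref{e:freq} their sizes $g$ sum to $t/(2D)+o(t)$. Hence $\sum(g-D)^2\le t/2-t+t/2+o(t)=o(t)$. If a frame has $D$ many $\kappa$-ticks, then the group starting in it has size $D$ exactly when the next frame receives the correct counter value. So only $o(t)$ of the $t/D^2+o(t)$ frames are faulty. The word therefore encodes arbitrarily long bounded runs.
\end{proof}

\subsection{Undecidability with a Negated Threshold}

\begin{theorem}\label{t:undec}
For deterministic $(\limavg;\fsum^+)$-automata $\A,\B$ that accept the same words, it is undecidable
(1)~whether some word has $\val{\A}(w)\le1<\val{\B}(w)$, and
(2)~whether $\val{\B}(w)\le\val{\A}(w)$ for all words.
\end{theorem}
\begin{proof}
We reduce from halting of two-counter machines~\cite{Minsky} whose first instruction is not the halting one. Both automata accept the infinite sequences of \emph{rounds}
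\[
\sigma_1a^{x_1}b^{y_1}\;\sigma_2a^{x_2}b^{y_2}\cdots\sigma_Ta^{x_T}b^{y_T}\;\#\,\$^* .
\]
Here $x_1=y_1=0$, and $\sigma_1,\dots,\sigma_T$ is a control path from the first instruction to the halting one. The tests of $\sigma_j$ must agree with $x_j,y_j$. Let $(\delta_j,\delta'_j)$ be the update of $\sigma_j$, and for $j<T$ put
\[
e_j=(x_j+\delta_j-x_{j+1})^2+(y_j+\delta'_j-y_{j+1})^2 .
\]
Expand $e_j=e_j^+-e_j^-$, separating the monomials in the counter values by the sign of their coefficients.

Slaves invoked in blocks $j$ and $j+1$ can produce each monomial. Constant and linear terms need one-letter slaves. A square is produced in its own block, as in the previous proof. For $x_jx_{j+1}$, each $a$ of block $j$ counts the $a$'s of block $j+1$, and likewise for $y_jy_{j+1}$. Several tasks at one position are added up in one slave.

Both automata invoke a non-empty run at every position. The automaton $\A$ collects the terms $e_j^+$, and $\B$ collects the terms $e_j^-$. Both collect $1$ more at each letter other than $\$$, and $\B$ collects a further $1$ at $\#$. So over one round, $\A$ collects $\sum_je_j-1$ more than $\B$.

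Suppose that the machine halts. Take the correct round, and let $\alpha$ be what $\A$ collects on it. Pad the round with $\$$ to length $\alpha$ and repeat it forever. The two values are $1$ and $1+1/\alpha$.

Suppose that the machine does not halt, so that $\sum_je_j\ge1$ in every round. Let $\val{\A}(w)<\infty$, and let $A(t),B(t)$ be the sums of the first $t$ returned values. If $t$ lies in block $j$ of a round, let $t'$ be the end of block $j+1$, or the position of $\#$ if $j=T$. Otherwise let $t'=t$. Since $e_j^-\le e_j^+$ for all $j$, we have $B(t)\le A(t')$. Each block contributes at least $x_j^2+y_j^2$ to $A$, and $A(t')=O(t')$. Hence $t'-t=O(\sqrt{t'})$ and $t'/t\to1$. It follows that $\val{\B}(w)\le\val{\A}(w)$.
\end{proof}

\subsection{Summary}

Table~\ref{tab} collects the results. Its upper bounds hold at any depth, and its lower bounds hold for deterministic automata of depth one.

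\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
Query & Emptiness\\
\hline
one atom & \PSPACE-complete (\cite{CHO}: \EXPSPACE, depth one)\\
fixed number $k\ge1$ of non-flat atoms & \PSPACE-complete\\
any number of atoms & \EXPSPACE-complete\\
one atom and one negated atom & undecidable\\
\hline
\end{tabular}
\caption{Complexity of emptiness (Theorems~\ref{t:main} and~\ref{t:undec}).}
\label{tab}
\end{table}

\section{Emptiness of Queries is in \EXPSPACE}\label{s:upper}

We prove (1) of Theorem~\ref{t:main}. By trying all sets of atoms that make the query true, we may assume that it is a conjunction. Let its atoms have automata $\A_1,\dots,\A_d$ and thresholds $\lambda_1,\dots,\lambda_d$. We call the indices \emph{dimensions}. After scaling, all weights and thresholds are integers.

\para{Overview of the proof.}
\begin{enumerate}
\item \emph{Step 1.} We describe runs as paths in a finite graph labeled with matrices, and we show that walks can be shortened without increasing any matrix entry.
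\item \emph{Step 2.} We annotate each slave state with its number of active slaves and with the value that each has left to collect. A satisfying word yields circulations on the resulting infinite graph.
\item \emph{Step 3.} We modify these circulations so that in every state one of the two numbers is bounded. This is the main step. It treats one dimension at a time.
\item \emph{Step 4.} Such circulations can be found in a finite graph, and they yield a satisfying word.
\end{enumerate}

\step{1}

\para{Slave graphs.} A \emph{slave graph} is a finite graph with a finite set $Q=Q_1\uplus\dots\uplus Q_d$ of \emph{slots}, each of which has a level. Every edge $e$ carries a matrix $M_e\in\N^{Q\times Q}$, a row vector $a_e\in\N^Q$, a column vector $c_e\in\N^Q$, and integers $\ell_1(e),\dots,\ell_d(e)$. If $M_e(q,q')>0$, then $q$ and $q'$ lie in the same $Q_i$ and the level of $q'$ is at least that of $q$. In each row, the entries at slots of the row's own level sum to at most $1$.

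Fix $n=|Q|+d+2$. The graph has \emph{size} $N\ge n$ if $N$ bounds the numbers of vertices and edges and the absolute values of all labels. Put $\ip{f}{h}_i=\sum_{q\in Q_i}f(q)h(q)$. For an edge $e$ and a walk $u$ define
\[
\widehat M_e=\begin{pmatrix}1&a_e&0\\0&M_e&c_e\\0&0&1\end{pmatrix},\qquad
\widehat M_u=\prod_{e\text{ along }u}\widehat M_e=\begin{pmatrix}1&m_u&I(u)\\0&M_u&r_u\\0&0&1\end{pmatrix}.
\]
Let $I_i(u)$ be the part of $I(u)$ due to $Q_i$, so that $I_i(uu')=I_i(u)+I_i(u')+\ip{m_u}{r_{u'}}_i$.

An entry of $\widehat M_u$ counts paths between two indices, if we read an entry $j$ of $\widehat M_e$ as $j$ parallel arcs. Give the first index the lowest level and the last index the highest. A path changes level fewer than $n$ times and has no choice between these changes. Hence
\begin{equation}\label{e:growth}
\text{every entry of $\widehat M_u$ is at most }(1+|u|nN)^n .
\end{equation}

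A walk $u$ is \emph{terminating} if $M_u=0$. Every walk with a terminating factor is terminating. The \emph{excess} of a terminating closed walk is
\[
X_i(u)=\ell_i(u)+I_i(u)+\ip{m_u}{r_u}_i .
\]
Let $u,x$ be terminating closed walks at the same vertex. Then $m_{ux}=m_x$ and $r_{ux}=r_u$, which gives the \emph{exchange identity}
\begin{equation}\label{e:exchange}
X_i(ux)=X_i(u)+X_i(x)-\ip{m_u-m_x}{r_u-r_x}_i .
\end{equation}

\begin{lemma}[Shortening]\label{l:short}
For every walk $u$ in a slave graph of size $N$, there is a walk $x$ that has the same endpoints, uses only edges of $u$, and satisfies $\widehat M_x\le\widehat M_u$, such that $|x|$ and the entries of $\widehat M_x$ are at most $N^{\poly(n)}$.
\end{lemma}
\begin{proof}
Take a shortest $x$ with the first three properties, and let $t=|x|$. Color each position of $x$ with its vertex and with the binary lengths of all entries of the matrices $\widehat M$ of its prefix and its suffix. By \eqref{e:growth} there are at most $N\cdot O(n\log(tN))^{2n^2}$ colors.

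Suppose that $t$ exceeds this number times the bound of Theorem~\ref{t:ramsey} for $s=4n$. Then there are positions $p_0<\dots<p_{4n}$ of one color such that the matrices of the $4n$ factors between them have the same idempotent support $E$. We show that deleting these factors increases no entry, which contradicts minimality.

Fix an entry of $\widehat M_x$ and consider the paths that it counts. Let $f_j(q)$ count the path prefixes that end in index $q$ at $p_j$, and let $h_j(q)$ count the suffixes that start there. After the deletion the entry is $\sum_qf_0(q)h_{4n}(q)$.

If $E(q,q)=1$, at least $f_0(q)h_{4n}(q)$ paths are in $q$ at all the positions $p_j$. Among the indices with $E(q,q)=0$, if there are any, choose $q$ with the largest product $f_0(q)h_{4n}(q)$. As $E$ is idempotent, no path is in this $q$ at two of the positions. Numbers of equal binary length differ by a factor of at most $2$. So the number of paths that are in $q$ at one of the positions is
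\[
\textstyle\sum_jf_j(q)h_j(q)\ \ge\ n\,f_0(q)h_{4n}(q).
\]
This covers the terms of all indices with $E(q,q)=0$. The sets of paths that we have counted are disjoint, so the entry does not increase.

Therefore $\log t\le\log N+O(n^4)+2n^2\log\log(tN)$, which gives $t\le N^{O(n^4)}$. The bound on the entries follows from \eqref{e:growth}.
\end{proof}

\para{The configuration graph $G$.} Let $Q_i$ be the set of slave states of $\A_i$ that have both an incoming and an outgoing transition. Thus at most $k$ of the sets $Q_i$ are non-empty. A vertex of $G$ consists of a state of each master and a set $A\subseteq Q$ of occupied slots.

A \emph{start} of a slave is an initial state, or the empty run if that run is accepting. A \emph{move} from a slave state consists of a transition, a decision to stop in an accepting state or to continue in a slot, and a start of the invoked slave, if there is one. An edge of $G$ fixes a letter and, on this letter, a transition of each master with a start of the invoked slave. It also fixes one move from each state that is in $A$ or is chosen as a start.

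Following the starts from $q\in A$ gives a chain of moves of increasing level. Let $c_e(q)$ be the total weight of the chain, and let row $q$ of $M_e$ indicate the slots in which the chain continues. For $q\notin A$ both are zero. The chain started by master $i$ defines in the same way a weight $b_i(e)$ and the part of $a_e$ on $Q_i$. The target of $e$ occupies the slots in which some chain continues. Put $\nu_i(e)=0$ if master $i$ is silent and $\nu_i(e)=1$ otherwise, and let $\nu_S=\sum_{i\in S}\nu_i$. Finally let $\ell_i=b_i-\lambda_i\nu_i$.

Then $G$ is a slave graph of size $N=2^{\poly(|\mathrm{input}|)}$. Let $K=N^{\poly(n)}\ge N$ be its bound from Lemma~\ref{l:short}.

Call an infinite path \emph{accepting} if it starts in initial states with $A=\emptyset$, every master accepts and is non-silent infinitely often, and the path splits into finite terminating walks. Such a path describes a word with an accepting run of each $\A_i$. A non-silent edge $e$ returns the value $b_i(e)+\ip{a_e}{r_y}_i$, where $y$ is any terminating walk that follows $e$ on the path. So $X_i(u)$ is the sum of the values returned in one period of $u^\omega$, minus $\lambda_i\nu_i(u)$.

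Conversely, accepting runs of all $\A_i$ on one word give an accepting path whose returned values are no larger. To see this, keep the runs of the masters and their silent transitions, and treat the levels from the largest down. For each position and slave state that has a non-empty accepting continuation, fix the first move of a continuation of least value, and of least length among those. Following the fixed moves realizes these least values and lengths, so every slave stops.

Every accepting path eventually stays in a \emph{good component}. This is a reachable strongly connected component of $G$ that contains a terminating closed walk $o$ on which every master visits an accepting state and is non-silent at least once.

\step{2}

\para{The annotated graph $G_\infty$.} Fix a good component $C$. A triple $(v,m,r)$ with $v\in C$ and $m,r\in\Nb^Q$ is \emph{admissible} if $C$ has terminating walks $y$ to $v$ and $y'$ from $v$ with $m_y\le m$ and $r_{y'}\le r$. By Lemma~\ref{l:short}, this depends only on $v,m^K,r^K$. The vertices of $G_\infty$ are the admissible triples. Each edge $e$ of $C$ from $v$ to $v'$ gives an edge from $(v,m,r)$ to $(v',m',r')$ whenever
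\begin{equation}\label{e:edge}
m'=mM_e+a_e,\qquad r=c_e+M_er' .
\end{equation}
A walk of $G_\infty$ is an \emph{annotation} of the underlying walk of $C$. A terminating closed walk has exactly one closed annotation, and its entries are finite. We call it the \emph{exact} annotation.

The edge set of $G_\infty$ is countable, and it is compact in the topology inherited from $\Nb$. The source and target maps are continuous. Hence the circulations of mass $1$ form a compact set under weak convergence.

\para{Excess of circulations.} For $B\in\N$ and an edge of $G_\infty$ put
\[
\alpha^B=m^BM_e+a_e-m'^B,\qquad \beta^B=c_e+M_er'^B-r^B .
\]
Both vectors are non-negative. The vector $\alpha^B$ vanishes where $m'\le B$, and $\beta^B$ vanishes where $r\le B$. Define
\[
X_i^B=\ell_i(e)+\ip{a_e}{r'^B}_i+\ip{m^B}{\beta^B}_i\ \ge\ -N .
\]
This is a continuous function of the edge.

More generally, assign finite vectors $f,h$ to the positions of a walk, and let primes denote the next position. Put
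\begin{align}
\Phi_i(f,h)&=\textstyle\sum_e\big(\ip{a_e}{h'}_i+\ip{f}{c_e+M_eh'-h}_i\big)\label{e:first}\\
&=\textstyle\sum_e\big(\ip{f}{c_e}_i+\ip{fM_e+a_e-f'}{h'}_i\big)+\big[\ip{f}{h}_i\big]_{\rm start}^{\rm end}.\label{e:second}
\end{align}
On an annotated walk, $X_i^B=\ell_i+\Phi_i(m^B,r^B)$.

Suppose that $(f_1,h_1)\le(f_2,h_2)$ are caps of two annotations of one closed walk. Then
\begin{equation}\label{e:mono}
\Phi_i(f_1,h_1)\le\Phi_i(f_1,h_2)\le\Phi_i(f_2,h_2),
\end{equation}
by \eqref{e:second} with $\alpha\ge0$ and then by \eqref{e:first} with $\beta\ge0$. On a walk that is not closed, this holds up to an additive term that depends only on $n$ and the caps.

By \eqref{e:mono} and Lemma~\ref{l:circ}, $X_i^B(\mu)$ is non-decreasing in $B$ for every circulation $\mu$. Define $X_i(\mu)=\sup_BX_i^B(\mu)$. This function is lower semicontinuous, and by monotone convergence it is additive over decompositions into closed walks. On the exact annotation of $u$ it equals $\ell_i(u)+\sum_e\ip{a_e}{r'}_i=X_i(u)$.

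\para{Witnesses.} Different masters may be non-silent at very different rates, so we need one circulation for each set of dimensions. Call a set $S$ of dimensions \emph{relevant} if it is non-empty and has at most one dimension of type $\liminfavg$. A \emph{witness} for $S$ is a circulation $\mu$ on $G_\infty$ such that, for some $P\subseteq S$,
\begin{equation}\label{e:witness}
\begin{gathered}
X_i(\mu)\le0\text{ for all }i\in S,\text{ strictly if $i\in P$ and atom $i$ is strict},\\
\nu_{S\setminus P}(\mu)\le0,\qquad-\nu_P(\mu)<0 .
\end{gathered}
\end{equation}
These are at most $d+2$ constraints.

\begin{lemma}\label{l:necessary}
If the query is satisfiable, then in some good component every relevant set has a witness.
\end{lemma}
\begin{proof}
Take a satisfying word, and lower the strict thresholds by some $\delta>0$ so that the word still meets them. Within this proof, excess refers to the lowered thresholds. For every $\varepsilon>0$ some accepting path has value at most $\lambda_i+\varepsilon$ in every dimension $i$. One good component $C$ serves for arbitrarily small $\varepsilon$.

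Fix $S$, such an $\varepsilon$, and its path. Let $y$ be the factor from a fixed position, after which the path stays in $C$, up to a late position $p$. We can choose $p$ arbitrarily large so that all averages in $S$ are at most $\lambda_i+2\varepsilon$ at $p$, because only one dimension in $S$ restricts the choice. Let $x$ be a shortening of a terminating walk that follows $y$ on the path. Let $x'$ be a shortest walk back to the start of $y$, and put $u=yxx'$.

As $y$ begins with a fixed terminating walk, both $r_u$ and $m_u=m_{xx'}$ are bounded independently of $p$. So
\[
X_i(u)=\ell_i(y)+I_i(y)+\ip{m_y}{r_x}_i+O(1).
\]
By the choice of $x$, the first three terms sum to at most the values returned in $y$, minus $\lambda_i\nu_i(y)$. Hence $X_i(u)\le3\varepsilon\,\nu_S(u)$ for all $i\in S$ and large $p$.

Now shorten each maximal factor of $u$ on which $\nu_S$ vanishes. On its edges, $\ell_i$ and the part of $a_e$ on $Q_i$ vanish for $i\in S$. So no $X_i(u)$ with $i\in S$ increases, and afterwards $|u|\le3K\nu_S(u)$.

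Divide the exact annotation of $u$ by $|u|$, and take a weak limit point $\mu$ as $\varepsilon\to0$. Then $\nu_S(\mu)\ge1/(3K)$, and $X_i(\mu)\le0$ for $i\in S$ by lower semicontinuity. Let $P=\{i\in S:\nu_i(\mu)>0\}$. Restoring a strict threshold decreases $X_i(\mu)$ by $\delta\nu_i(\mu)$, so \eqref{e:witness} holds.
\end{proof}

\step{3}

\para{The capped graph $G_B$.} Let $B\ge K$. The vertices of $G_B$ are the admissible triples with entries at most $B+1$. Its edges are given by \eqref{e:edge} with both right-hand sides capped at $B+1$. Capping at $B+1$ maps $G_\infty$ to $G_B$.

A slot $q$ is \emph{heavy} at a vertex if $m(q)>B$ and $r(q)>B$. A circulation is \emph{$B$-light} in dimension $i$ if no slot of $Q_i$ is heavy at any vertex of its support.

We make $G_B$ a slave graph of size $B^{O(n)}$, and mark its data with tildes. Let $\tilde M_e$ be $M_e$ restricted to heavy rows and heavy columns. Let $\tilde a_e$ be $\alpha^B$ restricted to the heavy slots of the target, and let $\tilde c_e$ be $\beta^B$ restricted to the heavy slots of the source. All other entries are $0$. Finally let $\tilde\ell_i=X_i^B$.

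\begin{lemma}[Lifting]\label{l:lift}
Label a closed walk of $C$ with admissible triples that satisfy \eqref{e:edge} capped at some $D\ge K$. Then there is a least closed annotation whose caps at $D$ are these labels. Its vectors $m$ lie below every family $f$ that is above their labels and satisfies $f'\ge fM_e+a_e$. The same holds for $r$, with the inequalities $h\ge c_e+M_eh'$.
\end{lemma}
\begin{proof}
Iterate the right-hand sides of \eqref{e:edge}, starting from the labels. The vectors increase, keep their caps at $D$, and stay below every such family. Their limit solves \eqref{e:edge}.
\end{proof}

In particular, every closed walk of $G_B$ is the image of a closed walk of $G_\infty$, which we call a \emph{lift}.

\begin{lemma}\label{l:heavy}
Let $\gamma$ be a closed walk of $G_\infty$ with image $z$ in $G_B$, and suppose that $\tilde M_z$ vanishes on $Q_i$. Then $X_i(\gamma)=\tilde X_i(z)$. At the first vertex of $\gamma$, every heavy $q\in Q_i$ has $m(q)=B+\tilde m_z(q)$ and $r(q)=B+\tilde r_z(q)$. In particular, $X_i=X_i^B$ on circulations that are $B$-light in dimension $i$.
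\end{lemma}
\begin{proof}
We work on $Q_i$. Let $m^*,r^*$ equal $m-B,r-B$ on heavy slots and $0$ elsewhere. If $q$ is heavy and $M_e(q,q')>0$, then $m'(q')>B$. So $q'$ is heavy or $r'(q')\le B$, and in both cases $r'(q')=r'^B(q')+r^{*\prime}(q')$. Substituting into \eqref{e:edge} gives $r^*=\tilde c_e+\tilde M_er^{*\prime}$. Symmetrically, $m^{*\prime}=m^*\tilde M_e+\tilde a_e$. Since $\tilde M_z$ vanishes, $(m^*,r^*)$ is the exact annotation of $z$ in the slave graph $G_B$. This proves the claim about $m(q)$ and $r(q)$, and shows that both are finite on all heavy slots.

Let $D>B$ exceed all finite entries of $\gamma$. As $\alpha^B$ vanishes where $m'\le B$, formula \eqref{e:second} gives
\[
\Phi_i(m^B,r^D)-\Phi_i(m^B,r^B)=\textstyle\sum_e\ip{\tilde a_e}{r^{*\prime}}_i .
\]
Formula \eqref{e:first} gives $\Phi_i(m^D,r^D)-\Phi_i(m^B,r^D)=\sum_e\ip{m^D-m^B}{\beta^D}_i$. This is $0$, since a non-zero term would need a heavy slot with $r=\infty$. Thus $X_i^D(\gamma)=\tilde\ell_i(z)+\sum_e\ip{\tilde a_e}{r^{*\prime}}_i=\tilde X_i(z)$ for all large $D$.
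\end{proof}

Appending a short walk at a very heavy slot gains much in one dimension, by \eqref{e:exchange}, and loses little in the others. If this is possible in every dimension that is not yet light, then doing it in all of them gains in all of them. The dimensions that are already light may have no slack, so we must also compensate for the change in them exactly.

\begin{lemma}[Key lemma]\label{l:key}
Let $J\subsetneq S$ and $B\ge K$. Suppose that $S$ has a witness that is $B$-light in all dimensions of $J$. Then for some $i\in S\setminus J$ it has a witness that is $B'$-light in all dimensions of $J\cup\{i\}$, where $B'=B^{\poly(n)}$.
\end{lemma}
\begin{proof}
Keep the set $P$ of the given witness. Call the constraints of \eqref{e:witness} on $X_i$ with $i\in S\setminus J$ \emph{non-linear}, and the others \emph{linear}. We consider only circulations that are $B$-light in $J$. On these, by Lemma~\ref{l:heavy}, the linear constraints are given by integer weights on the edges of $G_B$. The numbers $K',\Lambda,\Lambda'$ below are bounds of the form $B^{\poly(n)}$ that do not depend on the witness.

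\para{(a) An optimal witness.} Scale the given witness to mass $1$. Replace each strict constraint $F(\mu)<0$ by $F(\mu)+\eta|\mu|\le0$, where $0<\eta\le1/\Lambda$ is so small that the witness remains a solution. Let $g(\mu)$ be the largest left-hand side of a non-linear constraint.

The circulations of mass $1$ that are $B$-light in $J$ and satisfy the linear constraints form a compact set. The function $g$ is lower semicontinuous, so it has a minimizer $\mu$ on this set, and $-N\le g(\mu)\le0$. Thus $\mu$ is a witness.

Decompose $\mu$ into cycles. Replace the annotation of each cycle by the least one with the same caps at $K$ (Lemma~\ref{l:lift}). This preserves lightness and, by \eqref{e:mono}, increases no $X_i$. So $\mu$ remains a minimizer. Let $H$ be the subgraph of $G_B$ formed by the images of these closed walks. We regard $H$ as a slave graph with the slots $\bigcup_{i\in S\setminus J}Q_i$. Let $K'$ be the bound of Lemma~\ref{l:short} for the size of $G_B$.

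\para{(b) If $\gamma$ is one of these closed walks and $z$ is its image, then $z^n$ is terminating in $H$.} Consider the graph whose nodes are pairs of a position of $\gamma$, taken cyclically, and a slot. Its arcs are the positive entries of the matrices $M_e$. If the claim fails, this graph has a simple cycle $\Gamma$ of heavy nodes in some dimension $i\in S\setminus J$.

The equation \eqref{e:edge} for $m$ at a node of $\Gamma$ contains one copy of $m$ at the preceding node of $\Gamma$. Suppose that none of these equations has any further positive term. Lowering $m$ to $K$ on $\Gamma$ then gives a family $f$ as in Lemma~\ref{l:lift}. This contradicts minimality, because $m>K$ on $\Gamma$. So there is a further positive term at some node $\xi$. Going around $\Gamma$ gives $m(\xi)\ge m(\xi)+1$, and hence $m=\infty$ on $\Gamma$. Symmetrically, $r=\infty$ on $\Gamma$.

For every $D\ge1$ we now have $\alpha^D(\xi)\ge1$ and $r^D(\xi)=D$. By \eqref{e:second}, $X_i^D(\gamma)\ge D-N|\gamma|$. So $X_i(\mu)=\infty$, a contradiction.

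\para{(c) The gain.} Suppose that $\mu$ is $B'$-light in no dimension of $S\setminus J$, where $B'\ge B+K'$ is fixed below. For each $i\in S\setminus J$, choose a closed walk $\gamma_i$ of the decomposition with a slot $q_i\in Q_i$ at which $m,r>B'$, and let $\gamma_i$ start at that vertex. Let $u_i$ be the image of $\gamma_i^n$, and let $x_i$ be a shortening of $u_i$ in $H$. Both are terminating closed walks.

By Lemma~\ref{l:heavy}, $\tilde m_{u_i}(q_i)$ and $\tilde r_{u_i}(q_i)$ exceed $B'-B$. Moreover $\tilde m_{x_i}\le\tilde m_{u_i}$ and $\tilde r_{x_i}\le\tilde r_{u_i}$. So \eqref{e:exchange} gives, for all $j\in S\setminus J$,
\begin{equation}\label{e:gain}
\tilde X_j(u_ix_i)-\tilde X_j(u_i)\le\tilde X_j(x_i)-
\begin{cases}(B'-B-K')^2&\text{if }j=i,\\0&\text{otherwise.}\end{cases}
\end{equation}

\para{(d) The compensation.} The image of $\mu$ uses every edge of $H$ and satisfies the linear constraints of \eqref{e:witness}. Apply Lemma~\ref{l:circ}(2) for each edge of $H$ and add the results. This gives an integer circulation $y$ of mass $B^{\poly(n)}$ that is positive on all of $H$ and satisfies these constraints. Let $Y=((d+1)K'+1)\,y$, and let $\Lambda$ be the resulting bound on $|Y|$. The strict linear constraints have value at most $-1$ on $Y$, and $\eta|Y|\le1$. So $Y$ also satisfies the modified linear constraints.

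As a union of closed walks, $H$ is a disjoint union of strongly connected graphs. By (b) and Lemma~\ref{l:short}, each of them contains a terminating closed walk of length at most $K'$. Subtract these walks and all the $x_i$ from $Y$. The remainder is still positive on every edge, so it consists of one Euler tour of each component. Attach each subtracted short walk to the tour of its component. We obtain terminating closed walks $t_1,t_2,\dots$ with
\[
Y=\textstyle\sum_ix_i+\sum_st_s .
\]
Their total length is at most $\Lambda$. By \eqref{e:growth}, their total excess $\tilde X_j$ is at most some $\Lambda'=B^{\poly(n)}$, for every $j\in S\setminus J$.

\para{(e) The improvement.} For small $\theta>0$, the following is a circulation on $G_\infty$:
\[
\mu_\theta=\mu+\theta\Big(\sum_s\mathrm{lift}(t_s)+\sum_{i\in S\setminus J}\big(\mathrm{lift}(u_ix_i)-n\gamma_i\big)\Big).
\]
Its image in $G_B$ is the image of $\mu$ plus $\theta Y$. So it is $B$-light in $J$, satisfies the linear constraints, and has mass $1+\theta|Y|$. By Lemma~\ref{l:heavy} and \eqref{e:gain},
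\[
g(\mu_\theta)\le g(\mu)+\theta\big(\Lambda'+1-(B'-B-K')^2\big).
\]
Choose $B'=B^{\poly(n)}$ with $(B'-B-K')^2>\Lambda'+1+N\Lambda$. Then $g(\mu_\theta)<g(\mu)-\theta N\Lambda\le(1+\theta|Y|)\,g(\mu)$. Scaling $\mu_\theta$ to mass $1$ contradicts the choice of $\mu$. So $\mu$ is $B'$-light in some dimension of $S\setminus J$.
\end{proof}

Start with $B=K$ and $J=\{i\in S:Q_i=\emptyset\}$, and apply Lemma~\ref{l:key} at most $k$ times. From now on $B$ denotes the resulting bound, so that
\begin{equation}\label{e:bound}
\log B=\poly(n)^k\cdot\log K=|\mathrm{input}|^{O(k+1)} .
\end{equation}

A \emph{finite witness} for $S$ is a sum of at most $d+3$ simple cycles of $G_B$, with positive integer coefficients at most $B^{\poly(n)}$, that has no heavy slot in the dimensions of $S$ and satisfies \eqref{e:witness} with $X_i^B$ in place of $X_i$. By Lemmas~\ref{l:key}, \ref{l:heavy} and~\ref{l:circ}(2), every set with a witness has a finite witness.

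\step{4}

\begin{lemma}\label{l:sufficient}
If in some good component every relevant set $S$ has a finite witness $\mu_S$, then the query is satisfiable.
\end{lemma}
\begin{proof}
Lower the strict thresholds slightly, so that still $X_i^B(\mu_S)\le0$ for all $S$ and all $i\in S$. This is possible because for a strict $i\in S$, either the inequality is strict or $\nu_i(\mu_S)=0$. It now suffices to meet all thresholds non-strictly.

All closed walks built below begin with the walk $o$ of the good component. They are therefore terminating and have the same vector $r_o$. By \eqref{e:exchange}, their excesses add up under concatenation.

\para{One cycle.} Let $z$ be a cycle of $\mu_S$, with lift $\gamma$ and underlying walk $z_0$ in $C$. Let $y,y'$ show that the first vertex of $\gamma$ is admissible. With fixed connecting walks $p,p'$, put
\[
u_z(T)=o\,p\,y\,z_0^T\,y'\,p' .
\]
On $z_0^T$ the exact annotation of this walk lies below $\gamma^T$, by monotonicity of \eqref{e:edge}. Before $z_0^T$ its vectors $m$ are bounded independently of $T$, and after $z_0^T$ so are its vectors $r$. So it is $D$-light in the dimensions of $S$, for some $D\ge B$ independent of $T$. For $i\in S$, Lemma~\ref{l:heavy} shows that its excess $X_i$ equals $X_i^D$. The edges outside $z_0^T$ contribute $O(1)$ to this. On $z_0^T$ we apply \eqref{e:mono} and obtain
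\[
X_i(u_z(T))\le T\,X_i^D(\gamma)+O(1)=T\,X_i^B(z)+O(1).
\]

\para{One witness.} Let $U_S(T)$ be the concatenation of the walks $u_z(k_zT)$, where $k_z$ is the coefficient of $z$ in $\mu_S$. Then $X_i(U_S(T))\le O(1)$ for $i\in S$. For every dimension $i$ we have $\nu_i(U_S(T))=T\nu_i(\mu_S)+O(1)$, and $X_i(U_S(T))=O(T^n)$ by \eqref{e:growth}.

\para{All rates.} Let $S_1$ be a maximal relevant set. While $S_j\ne\emptyset$, put $S_{j+1}=\{i\in S_j:\nu_i(\mu_{S_j})=0\}$, which is a proper subset of $S_j$. Concatenate the walks $U_{S_j}(T_j)$, where $T_j=T^{(n+1)^{d-j}}$. Let $i\in S_j\setminus S_{j+1}$. The first $j$ walks contribute at most $O(1)$ to $X_i$, and the later ones contribute $O(T_{j+1}^n)=o(T_j)$. On the other hand $\nu_i=\Omega(T_j)$. So for every $\varepsilon>0$ we obtain a closed walk $u$ with $X_i(u)\le\varepsilon\nu_i(u)$ for all $i\in S_1$.

\para{The word.} Go through the maximal relevant sets cyclically. Let $u_s$ be such a walk for the $s$-th set and $\varepsilon=1/s$. After a walk from an initial vertex to $o$, follow $u_1^{e_1}u_2^{e_2}\cdots$. This path is accepting. By the \emph{partial excess} of a factor of the path we mean the sum of the returned values minus $\lambda_i$, over its non-silent edges. Each copy of $u_s$ has partial excess $X_i(u_s)$ and satisfies $\nu_i(u_s)\ge1$.

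Choose $e_s\ge1$ so that $e_s/s$ exceeds, in every dimension, the partial excess of the path before phase $s$ and that of every prefix of a copy of $u_{s+1}$. A dimension of type $\limavg$ belongs to every maximal set. In phase $s+1$, the complete copies so far have partial excess at most $o(1)$ per returned value, and the incomplete copy adds at most $1/s$ per value. So the upper limit is at most $\lambda_i$. A dimension of type $\liminfavg$ belongs to the $s$-th set for infinitely many $s$. At the end of such a phase its average is at most $\lambda_i+2/s$.
\end{proof}

\begin{proof}[Proof of (1) of Theorem~\ref{t:main}]
By Lemma~\ref{l:necessary}, Step~3 and Lemma~\ref{l:sufficient}, the conjunction is satisfiable if and only if, in some good component, every relevant set has a finite witness.

Vertices and edges of $G$ have descriptions of polynomial length. Membership in a component, goodness and admissibility are decided in polynomial space, by guessing walks edge by edge and keeping their matrices capped at $K+1$. Guess a vertex of a good component and go through the relevant sets. For each set, guess $P$, the coefficients, and the at most $d+3$ cycles of $G_B$, again edge by edge. Only the current edge, the first vertex, the length, and the sums $X_i^B$ and $\nu_i$ have to be stored. This takes non-deterministic space $\poly(|\mathrm{input}|)\cdot\log B$. The claim follows from \eqref{e:bound} and Savitch's theorem.
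\end{proof}

\section{Related Work}

\para{Nested weighted automata.} Several ideas come from~\cite{CHO}: letting slaves in the same state move together, tracking configurations and multiplicities, paying small remaining values in advance, and inserting a short word that terminates the active slaves. The walks $x_i$ in Lemma~\ref{l:key} play the role of these inserted words. With one threshold an insertion only has to lower one average, whereas here it must also be compensated in the other dimensions. Bounded width is studied in~\cite{width}, slaves that walk backward in~\cite{bidir}, and an implementation in~\cite{QuAK}. The emptiness results of these papers concern a single threshold and depth one.

\para{Several averages.} For ordinary deterministic mean-payoff automata, all Boolean combinations of thresholds are decidable by means of convex combinations of cycles~\cite{ADMW,CDEHR}. We use the same device in $G_B$. Theorem~\ref{t:undec} shows that closure under negation is lost for nested automata. Multi-dimensional long-run averages of counter values in vector addition systems are studied in~\cite{VASS}, where lower limits are also met one after another in long phases.

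\para{Pumping.} Theorem~\ref{t:ramsey} is used in~\cite{JMP} to remove factors from words of polynomially ambiguous weighted automata. Lemma~\ref{l:short} needs the additional property that no matrix entry increases.

\section{Conclusion and Future Work}

We determined the complexity of emptiness for positive combinations of upper thresholds on nested limit-average automata with non-negative weights. At every depth it is \PSPACE-complete for a fixed number of thresholds and \EXPSPACE-complete in general, and one negation makes it undecidable. We have not treated two-way slaves, or queries that consist of lower thresholds only. The latter include the case of one lower threshold on a lower limit, which is listed as open in~\cite{QuAK}.

\end{document}
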